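\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{cgtheorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}[2]{\langle #1,#2\rangle}

\title{A short proof of the Chang--Gartside theorem\\ on minimum group topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang and Gartside proved that if a compact metrizable space contains a dense open one-manifold, then every locally moving group of its homeomorphisms has a minimum Hausdorff group topology, which they described explicitly. We give a self-contained proof of about one page. A single connectedness argument replaces the metric verification of the group axioms, the decomposition into lines and circles, and the subdivision and order arguments. The existence of the minimum needs neither compactness nor metrizability. We also give a short proof of their non-existence theorem and remove one of its two hypotheses.
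\end{abstract}

\section{The theorem and previous work}

A Hausdorff group topology on a group is the \emph{minimum} one if it is contained in every Hausdorff group topology on that group.

Let $X$ be a Hausdorff space and $H=H(X)$ its homeomorphism group. An \emph{interval} is an open subset of $X$ homeomorphic to $\R$. Let $O$ be the union of all intervals, and put $C=X\setminus O$. The set $O$ is open and $H$-invariant, and the intervals form a base for it.

For $G\le H$ and $U\subseteq X$, let $G_U$ be the group of elements of $G$ that fix every point outside $U$. Call $G$ \emph{locally moving} if $G_U\ne\{1\}$ for every non-empty open $U$. When $O$ is dense it suffices to check this for intervals $U$, which is how the condition is stated in \cite{CG}. In that case $H$ itself is locally moving.

If $(X,d)$ is compact metric and $\eps>0$, put
\begin{align*}
K_\eps&=\{x\in X: d(x,C)\ge\eps\},\\
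B_\eps&=\{g\in H: d(gx,x)<\eps\text{ and }d(g^{-1}x,x)<\eps\text{ for all }x\in K_\eps\},
\end{align*}
where $d(x,\emptyset)=\infty$. Let $\tau_{k|C}$ consist of all unions of translates of the sets $B_\eps$. The main theorem of \cite{CG} is the following.

\begin{cgtheorem}[Chang--Gartside {\cite[Theorems 7 and 8]{CG}}]
Let $X$ be compact metrizable with $O$ dense, and let $G\le H$ be locally moving. Then the restriction of $\tau_{k|C}$ to $G$ is the minimum Hausdorff group topology on $G$.
\end{cgtheorem}

\paragraph{Previous proofs.}
Gartside and Glyn \cite{GG} proved that the compact-open topology is the minimum on $H(X)$ when $X$ is a metrizable one-manifold. Megrelishvili and Polev \cite{MP} adapted their method to ordered continua whose order-preserving homeomorphisms form a locally moving group. They also identified the minimum with the \emph{Zariski topology}. This is the topology on a group $G$ generated by the sets $\{g:w(g)\neq1\}$, where $w$ is a word in $g^{\pm1}$ with constants from $G$. It is contained in every Hausdorff group topology, because word maps are continuous. Recently Elliott \cite{E} made the same identification for groups acting on $[0,1]$ or the circle that contain Thompson's group $F$ or $T$, respectively. The proof in \cite{MP} uses fine finite chains and monotonicity. The proof in \cite{E} uses a subdivision at two scales and Lebesgue measure.

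The only proof of the full theorem that I know is the one in \cite{CG}. It has four parts:
\begin{enumerate}
\item[(a)] an $\eps$--$\delta$ verification of five neighbourhood axioms and the Hausdorff property for $\tau_{k|C}$;
\item[(b)] a decomposition of $O$ into lines and circles, giving a cover of $K_\eps$ by parametrized arcs and circles;
\item[(c)] a commutator argument producing sets that are open in every Hausdorff group topology;
\item[(d)] a fine subdivision of the arcs and circles, followed by an argument with their linear and cyclic orders.
\end{enumerate}

\paragraph{What is new.}
We keep (c), and replace (a), (b) and (d) by one local lemma and its formal consequences. To do so we start from a different description of the topology. For open $U,V\subseteq X$ put
\[
\ov UV=\{g\in H: gU\cap V\ne\emptyset\},
\]
and let $\sigma$ be the topology on $H$ generated by these sets. It is the lower Vietoris topology on the graphs of the homeomorphisms.

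\begin{theorem}\label{main}
Let $X$ be any Hausdorff space in which $O$ is dense.
\begin{enumerate}
\item[(i)] $\sigma$ is a Hausdorff group topology on $H$. It is the topology of pointwise convergence on $O$, that is, the coarsest topology making the maps $H\to X$, $g\mapsto gx$, continuous for all $x\in O$.
\item[(ii)] If $G\le H$ is locally moving, then $\sigma|_G$ is the minimum Hausdorff group topology on $G$, and equals its Zariski topology.
\item[(iii)] If $X$ is compact metric, then $\sigma=\tau_{k|C}$.
\end{enumerate}
\end{theorem}

This contains the Chang--Gartside theorem. The proof uses only elementary facts about connected and compact sets.

The commutator argument is not new. It is used in \cite{GG,MP,CG,E}, and detecting disjointness by commutation goes back at least to Kallman \cite{K} and Rubin \cite{R}. Three consecutive intervals also occur in \cite{MP,CG}, inside the order argument. Here they are used through connectedness alone, so that no global structure is needed and the same lemma also yields the group axioms. In particular, we do not use Arens's theorem \cite{A} on the compact-open topology, which would be another way to shorten (a); compare the description of $\tau_{k|C}$ for manifolds in \cite{N}.

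\section{Proof of Theorem \ref{main}}

Since $\ov UV^{-1}=\ov VU$ and $f\ov UV=\ov U{fV}$ for $f\in H$, inversion and left translations are homeomorphisms of $(H,\sigma)$.

\begin{lemma}\label{action}
The action $(H,\sigma)\times O\to O$ is continuous.
\end{lemma}

\begin{proof}
By left translation, it suffices to prove continuity at $(1,x)$. Let $W$ be an interval containing $x$, and identify it with $\R$ so that $x=0$. Put
\[
L=(-\infty,-1),\qquad M=(-1,1),\qquad R=(1,\infty).
\]
We show that $gM\subseteq W$ for every $g$ in the identity neighbourhood $\ov LL\cap\ov MM\cap\ov RR$.

Choose $a\in gL\cap L$ and $b\in gR\cap R$. The set $[a,b]$ is compact, hence closed in $X$, so the open set $(a,b)$ has boundary $\{a,b\}$ in $X$. The connected set $gM$ meets $M\subseteq(a,b)$. It misses $a$ and $b$, because it is disjoint from $gL$ and $gR$. Hence $gM\subseteq(a,b)\subseteq W$.
\end{proof}

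\begin{proof}[Proof of (i)]
The maps $g\mapsto gx$, for $x\in O$, are $\sigma$-continuous by Lemma~\ref{action}. Conversely, if the open set $U\cap g^{-1}V$ is non-empty then it meets $O$, so
\[
\ov UV=\bigcup_{x\in U\cap O}\{g: gx\in V\}.
\]
Thus $\sigma$ is the topology of pointwise convergence on $O$. It is Hausdorff, since $X$ is Hausdorff and distinct homeomorphisms differ somewhere on the dense set $O$. Multiplication is continuous, since $(g,h)\mapsto g(hx)$ is continuous for each $x\in O$ by Lemma~\ref{action}. We have already seen that inversion is continuous.
\end{proof}

\begin{proof}[Proof of (ii)]
For open $U$ and $V$, the groups $G_U$ and $G_V$ commute elementwise if and only if $U\cap V=\emptyset$. Indeed, permutations with disjoint supports commute. If instead $U\cap V\neq\emptyset$, choose $1\ne p\in G_{U\cap V}$. Around a point moved by $p$, choose an open $W\subseteq U\cap V$ with $pW\cap W=\emptyset$. Then choose $1\ne q\in G_W$. Since $pqp^{-1}\in G_{pW}$ and $G_{pW}\cap G_W=\{1\}$, we have $pqp^{-1}\ne q$.

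Applying this to $G_{gU}=gG_Ug^{-1}$ and $G_V$ gives
\[
G\cap\ov UV=\bigcup_{p\in G_U,\ q\in G_V}\{g\in G:[gpg^{-1},q]\ne1\}.
\]
So $\sigma|_G$ is contained in the Zariski topology, and hence in every Hausdorff group topology on $G$. By (i) it is itself a Hausdorff group topology. Both assertions follow.
\end{proof}

\begin{proof}[Proof of (iii)]
By Lemma~\ref{action}, the set $\{(g,x):d(gx,x)<\eps\}$ is open in $H\times O$. Since $K_\eps$ is a compact subset of $O$, the tube lemma shows that
\[
A_\eps=\{g: d(gx,x)<\eps\text{ for all }x\in K_\eps\}
\]
is $\sigma$-open. Hence $B_\eps=A_\eps\cap A_\eps^{-1}$ is a $\sigma$-open neighbourhood of $1$. Each finite subset of $O$ lies in $K_\eps$ for all small $\eps$, so by (i) every $\sigma$-neighbourhood of $1$ contains some $B_\eps$. The translates of the sets $B_\eps$ therefore form a base for $\sigma$.
\end{proof}

This completes the proof of the Chang--Gartside theorem. The next two sections are not needed for it.

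\section{Endpoints and ordered continua}

The same proof covers the other one-dimensional results mentioned above.

\begin{corollary}
Let $X$ be a Hausdorff space covered by open sets, each homeomorphic to a connected linearly ordered space with more than one point. On every locally moving $G\le H$, the compact-open topology is the minimum Hausdorff group topology and equals the Zariski topology.
\end{corollary}

\begin{proof}
Use all open sets of this kind as intervals. They form a base, and now $O=X$. In a connected ordered space the order is dense, convex sets are connected, and the sets $[a,b]$ are compact.

In Lemma~\ref{action}, if $x$ is not an endpoint of $W$, choose non-endpoints $u<x<v$ in $W$. Take $L=\{y\in W:y<u\}$, $M=(u,v)$ and $R=\{y\in W:y>v\}$, and argue as before. If $x$ is an endpoint, say the least one, choose only $v$, omit $L$, and take $M=[x,v)$. Then $gM$ meets the open set $[x,b)$ and misses its boundary $\{b\}$, so again $gM\subseteq W$.

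The proofs of (i) and (ii) are unchanged. The compact-open topology contains the pointwise topology $\sigma$. It is contained in $\sigma$ by continuity of the action and the tube lemma.
\end{proof}

This includes the theorem of Gartside and Glyn \cite{GG}, with or without boundary, as well as \cite[Theorem 3.4]{MP} and \cite[Theorems 1.1 and 1.2]{E}.

\section{The non-existence theorem}

Let $X$ be compact metrizable. The group $H$ has two standard Hausdorff group topologies. One is the compact-open topology $\tau_k$, which is separable and metrizable. The other is the permutation topology $\tau_p$, in which the pointwise stabilizers of finite sets form a base at $1$. A group is \emph{highly transitive} on a set $T$ if every bijection between finite subsets of $T$ extends to an element of the group.

Theorem 1 of \cite{CG} obtains the conclusion below from two hypotheses. Their hypothesis $(\mathrm B_T)$ includes high transitivity of $H_T$ on $T$. Their hypothesis $(\mathrm A_T)$ says that moves of finitely many points of $T$ by less than $\eps$ are realized by elements of $H_T$ that are $\eps$-close to $1$. We show that $(\mathrm A_T)$ is unnecessary. As in \cite{CG}, we write an arbitrary element of $H_T$ as a product of four small factors.

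\begin{theorem}
Let $X$ be compact metrizable, and let $T\subseteq X$ be a non-empty open set without isolated points. Suppose that $\Gamma=H_T$ is highly transitive on $T$. If $\tau\subseteq\tau_p\cap\tau_k$ is a group topology on $H$, then every $\tau$-neighbourhood $U$ of $1$ contains $\Gamma\neq\{1\}$. Hence $H$ has no minimum Hausdorff group topology.
\end{theorem}

\begin{proof}
Choose a symmetric $\tau$-open set $N\ni1$ with $N^4\subseteq U$. Since $\tau\subseteq\tau_p$, there is a finite $E\subseteq T$ whose pointwise stabilizer $S$ in $\Gamma$ lies in $N$. Fix $h\in\Gamma$.

We first find $a\in\Gamma\cap N$ that moves $E\cup hE$ off $E$. (This is immediate if $(\mathrm A_T)$ is assumed.) Let $D$ be a countable $\tau_k$-dense subset of $\Gamma$. By Baire's theorem $T$ is uncountable, so some $g\in\Gamma$ moves $E\cup hE$ off the countable set $DE$. Since $gN$ is $\tau_k$-open, there is $c\in D\cap gN$. Then $a=c^{-1}g$ is as required.

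Both $aE$ and $ahE$ miss $E$, so high transitivity gives $b\in S$ with $bax=ahx$ for all $x\in E$. Thus $h$ agrees with $a^{-1}ba$ on $E$, and
\[
h\in a^{-1}baS\subseteq N^4\subseteq U.
\]
The group $\Gamma$ is non-trivial because it is transitive on the infinite set $T$, so $\tau$ is not Hausdorff. A minimum Hausdorff group topology would be contained in $\tau_p\cap\tau_k$, so none exists.
\end{proof}

As in \cite{CG}, this applies when $T$ is an open $n$-cell with $n\ge2$, and when $T=X$ is the Cantor set or the Hilbert cube.

\end{document}
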